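\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\pa}{\partial}
\newcommand{\scr}{\varsigma}
\newcommand{\K}{\mathscr K}
\newcommand{\ccP}{\mathscr P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}

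\title[Einstein-Euler-Entropy system]
{A short existence proof for the Einstein-Euler-Entropy system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that initial data for a non-isentropic perfect fluid,
taken in uniformly local Sobolev spaces on a compact or non-compact slice,
have an Einsteinian development. The gauge is defined by the connection of the
space-time itself, frozen at time zero, and the fluid is described by its
particle current and its entropy. One shift of variables then turns the
equations into a symmetric hyperbolic system which is the same in every chart.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Perfect fluids are among the most common sources for the Einstein equations,
and the first question about the coupled system is whether its Cauchy problem
can be solved for a short time. Choquet-Bruhat \cite{CB58} and Lichnerowicz
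\cite{Lich} showed that it can, by differentiating the equations until Leray's
theory applies. Disconzi \cite{D} proved the result for data in uniformly local
Sobolev spaces, starting from Friedrich's Lagrangian formulation \cite{F98}.
In that proof the frame, the connection and the Weyl tensor are all unknowns,
and most of the work goes into propagating the constraints among them.
Disconzi and Pingali \cite{DP} treated a related formulation based on the
Riemann tensor.

The shortest route known to us couples the Einstein equations in wave gauge to
a symmetric hyperbolic form of the Euler equations; see \cite{Re, CB09, BK14}
and, for the non-isentropic fluid equations, \cite{Wal, BK20}. Besides solving
the reduced system and propagating the gauge, it involves three tasks.

(i) The fluid equations have to be symmetrized. In \cite{BK20} one solves the
equation of state for the density in terms of the pressure, modifies the
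equations by means of $g(u,u)=1$, and computes a characteristic determinant.
The condition $g(u,u)=1$ must be recovered afterwards. Walton \cite{Wal} avoids
this last step through an explicit symmetrization involving the enthalpy and
the temperature.

(ii) The initial time derivatives of the lapse and shift have to be solved for,
so that the gauge condition holds at time zero.

(iii) Wave coordinates are local, so the local solutions have to be identified
by constructing diffeomorphisms between them. This loses a derivative unless a
further argument is supplied \cite{Par}. One may instead use a background
metric \cite{HE, CB09}. Its curvature then appears as a source, so the standard
estimates require it to be smoother than the initial metric, uniformly on the
slice.

The proof below reduces (i) to one identity and one Cauchy-Schwarz inequality,
and removes (ii) and (iii). We take as background \emph{the space-time
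connection at $t=0$}, which is known from the data. The gauge condition then
holds initially by definition, and local solutions agree where they overlap.
This background is one derivative too rough for the standard estimates. Being
independent of time, however, it contributes only a spatial divergence, which
is absorbed by shifting the variables that represent $\pa_j g$. The only
existence result that we quote is the textbook one for symmetric hyperbolic
systems on $\RR^3$, which is also used in \cite{D}.

Most of the ingredients have precedents. The propagation of a wave gauge by the
Bianchi identity is due to Choquet-Bruhat, gauge source functions to Friedrich
\cite{F85}, and the unshifted first order reduction to Fischer and Marsden
\cite{FM}. For smooth data, a background built from the initial metric appears
in \cite{Rin}, and gauge sources frozen at their initial values are used in
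numerical relativity \cite{VSP}. Our symmetrizer for the fluid is the
polarization of Christodoulou's energy current \cite{Chr, Sp}, and the idea of
storing a thermodynamic variable in the length of the velocity comes from
Frauendiener \cite{Fra} and Walton \cite{Wal}. What we have not seen elsewhere
is the shift, which makes the frozen gauge usable at the regularity of the
data, and the resulting proof.

\subsection{Outline of the paper and notation.}
Section \ref{setting} states the theorem, section \ref{gauge_section} sets up
the reduced equations, and section \ref{proof_section} solves them and returns
to the original system. Section \ref{further}, which is not needed for the
proof, contains two examples concerning the statement. The appendices hold the
definition of the function spaces and two standard facts on hyperbolic systems.

\begin{notation}
The signature is $(+\,-\,-\,-)$. Greek indices run from $0$ to $3$ and Latin
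ones from $1$ to $3$. On $\RR\times\Si$ we only use coordinates $(t,x^i)$ with
$x^i$ coordinates on $\Si$. We write $B_R(x)$ for an open ball in $\RR^3$, and
$B_R=B_R(0)$. The entropy is denoted by $\scr$ and the Sobolev index by $s$.
\end{notation}

\section{The setting and the main result.\label{setting}}

An equation of state is a smooth function $\ccP$ on $(0,\infty)\times\RR$. It
gives the density $\varrho$, the pressure $p$ and the sound speed $\nu$ in
terms of the rest mass density $r$ and the specific entropy $\scr$:
\begin{equation}\label{eos}
\varrho=\ccP(r,\scr),\qquad p=r\,\pa_r\varrho-\varrho,\qquad
b:=p+\varrho,\qquad \nu^2=\frac{r}{b}\,\pa_r p=\frac{\pa_r p}{\pa_r\varrho}.
\end{equation}
The \emph{Einstein-Euler-Entropy system} for a Lorentzian metric $g$, a unit
time-like vector field $u$, and the functions $r,\scr$ consists of
\begin{equation}\label{Einstein}
G_{\al\be}=\K T_{\al\be},\qquad T_{\al\be}=b\,u_\al u_\be-p\,g_{\al\be},
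\end{equation}
where $G$ is the Einstein tensor and $\K>0$ is a constant, together with
\begin{subequations}\label{Euler}
\begin{align}
u^\mu\nabla_\mu\varrho+b\,\nabla_\mu u^\mu&=0,\label{E1}\\
b\,u^\mu\nabla_\mu u_\be+u_\be u^\mu\nabla_\mu p-\nabla_\be p&=0,\label{E2}\\
u^\mu\nabla_\mu\scr&=0.\label{E3}
\end{align}
\end{subequations}
Equations \eqref{E1} and \eqref{E2} are the parts of $\nabla^\al T_{\al\be}=0$
parallel and orthogonal to $u$.

\begin{defi}
An \emph{initial data set} $(\Si,g_0,\kappa,r_0,\scr_0,v,\ccP)$ consists of a
three-manifold, a negative definite metric, a symmetric two-tensor, two
functions, a vector field and an equation of state, subject to the following
constraints. With $h=-g_0$, $|v|^2=h(v,v)$, $W=\sqrt{1+|v|^2}$, and a subscript
$0$ for the quantities \eqref{eos} at $(r_0,\scr_0)$,
\begin{equation}\label{constraints}
\begin{aligned}
R_h-|\kappa|_h^2+(\tr_h\kappa)^2&=2\mu, & \mu&:=\K(b_0W^2-p_0),\\
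\dive_h\kappa-d\tr_h\kappa&=J, & J&:=\K b_0W\,h(v,\cdot).
\end{aligned}
\end{equation}
\end{defi}

Our convention for the second fundamental form is
$\kappa(X,Y)=g(\nabla_Xn,Y)$, with $n$ the future unit normal. By the Gauss and
Codazzi equations, \eqref{constraints} says that $(G-\K T)(n,\cdot)=0$ on $\Si$
for any fields inducing the data. This is the meaning of the constraints in
\cite{D}, and it is the form in which the proof uses them.

\begin{convention}\label{conv}
The spaces $H^s_{ul}$ are defined in appendix \ref{app_ul} by means of patches
$U_a\subset\Si$. We write $f\in C^k([0,T_E],H^s_{ul})$ if
$f\in C^k([0,T_E],H^s(U_a))$ for all $a$, with norm bounded independently of
$a$. For compact $\Si$ this is the usual space $C^k([0,T_E],H^s(\Si))$.
\end{convention}

\begin{theorem}\label{main}
Let $(\Si,g_0,\kappa,r_0,\scr_0,v,\ccP)$ be an initial data set with
$g_0\in H^{s+1}_{ul}$ and $\kappa,r_0,\scr_0,v\in H^s_{ul}$ for a real number
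$s>\frac72$. Assume that $\scr_0\ge0$ and that $r_0$, $b_0/r_0$ and $\nu_0^2$
are bounded below by a positive constant. Assume also that $\nu_0\le1$ or, more
generally, that
\begin{equation}\label{acoustic}
\inf_\Si\,(W-\nu_0|v|)>0.
\end{equation}
Then for some $T_E>0$ the system \eqref{eos}--\eqref{Euler} has a solution on
$\cM=[0,T_E]\times\Si$, with $r>0$, $\scr\ge0$, $\nu^2>0$ and
\begin{align*}
g&\in C^0([0,T_E],H^{s+1}_{ul})\cap C^1([0,T_E],H^{s}_{ul})
   \cap C^2([0,T_E],H^{s-1}_{ul}),\\
u,r,\scr&\in C^0([0,T_E],H^{s}_{ul})\cap C^1([0,T_E],H^{s-1}_{ul}).
\end{align*}
The slice $\{0\}\times\Si$ has induced metric $g_0$ and second fundamental form
$\kappa$. On it $r=r_0$, $\scr=\scr_0$, and the tangential part of $u$ is $v$.
\end{theorem}

\begin{rema}
This is the main theorem of \cite{D}, where $\nu\le1$ is a standing assumption.
The bound on $|v|$ required there follows from $v\in H^s_{ul}$, and shows that
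$\nu_0\le1$ implies \eqref{acoustic}. Section \ref{further} shows that the
theorem becomes false if \eqref{acoustic} is simply omitted, or if convention
\ref{conv} is replaced by continuity in the norm of $H^s_{ul}$ on a non-compact
slice. The signs of $p$ and $\varrho$ for $r>0$, $\scr\geq 0$ are properties of
$\ccP$ alone and play no role.
\end{rema}

\section{The Einstein-Euler-Entropy system in the frozen gauge.\label{gauge_section}}

\subsection{The fluid variables.}
Our fluid unknown is $w=(N,\scr)$, where $N$ is a time-like vector field of
arbitrary length. We \emph{define} $r=\sqrt{g(N,N)}$ and $u=N/r$, so that
$g(u,u)=1$ is an identity. Only states with $b>0$ and $\nu^2>0$ are considered.

Put $q=(p,u,\scr)$, and let $L$ be the differential of the map $w\mapsto q$ at
fixed $g$. Since $\pa_rp\ne0$, $L$ is an isomorphism from $\RR^5$ onto
$E:=\RR\times u^\perp\times\RR$. For $\dot q=(\dot p,\dot u,\dot\scr)$ and
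$q'=(p',u',\scr')$ in $E$, set
\[
Q^\mu(\dot q,q')=u^\mu\Big(\frac{\dot p\,p'}{b\nu^2}-b\,g(\dot u,u')
+\dot\scr\,\scr'\Big)+\dot p\,u'^\mu+p'\,\dot u^\mu ,
\]
and define matrices $M^\mu$ by $\xi\cdot M^\mu\eta=Q^\mu(L\xi,L\eta)$. They are
symmetric and depend smoothly on $(g,w)$. We never need to compute them.

\begin{lemma}\label{fluid}
{\rm(a)} Equations \eqref{Euler} are equivalent to $M^\mu\nabla_\mu w=0$.

{\rm(b)} At a point where $g=dt^2-h$ and $u=W\pa_t+v$, with $\nu|v|<W$, the
matrix $M^0$ is positive definite.
\end{lemma}

\begin{proof}
(a) As $\nabla g=0$, we have $\nabla_\mu q=L\nabla_\mu w$. Hence
$M^\mu\nabla_\mu w=0$ means that
\[
Q^\mu(\dot q,\nabla_\mu q)
=\dot p\Big(\frac{u^\mu\nabla_\mu p}{b\nu^2}+\nabla_\mu u^\mu\Big)
+\dot u^\be\big(\nabla_\be p-b\,u^\mu\nabla_\mu u_\be\big)
+\dot\scr\,u^\mu\nabla_\mu\scr
\]
vanishes for all $\dot q\in E$. The last term corresponds to \eqref{E3}. Given
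\eqref{E3}, we have $u^\mu\nabla_\mu p=\nu^2u^\mu\nabla_\mu\varrho$, so the
first term corresponds to \eqref{E1}. The middle term corresponds to
\eqref{E2}, whose left side is orthogonal to $u$.

(b) Write $\dot u=\dot u^0\pa_t+X\in u^\perp$ and
$m^2=-g(\dot u,\dot u)=|X|^2-(\dot u^0)^2$, so that $m>0$ unless $\dot u=0$.
From $W\dot u^0=h(v,X)$ we get
$W^2(\dot u^0)^2\le|v|^2\big(m^2+(\dot u^0)^2\big)$, that is,
$|\dot u^0|\le|v|m$. Since
$2|\dot p|m\le\nu\big(\dot p^2/(b\nu^2)+bm^2\big)$,
\[
Q^0(\dot q,\dot q)\ge(W-\nu|v|)
\Big(\frac{\dot p^2}{b\nu^2}+b\,m^2+\dot\scr^2\Big).\qedhere
\]
\end{proof}

\subsection{Choice of gauge.}
Let $\hG^\la_{\mu\nu}(x)$ be the Christoffel symbols of $dt^2+g_0+2t\kappa$
\emph{at $t=0$}, extended to be independent of $t$. Our changes of coordinates
do not involve $t$, so these symbols obey the transformation law of a
connection at all times. Therefore, for any metric $g$ with Christoffel symbols
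$\Ga^\la_{\mu\nu}$,
\[
H_\be:=g_{\be\la}\,g^{\mu\nu}\big(\Ga^\la_{\mu\nu}-\hG^\la_{\mu\nu}\big)
\]
is a one-form. The \emph{reduced system} for $(g,w)$ is the tensorial system
\begin{equation}\label{reduced}
R_{\al\be}-\nabla_{(\al}H_{\be)}
=\K\big(T_{\al\be}-\tfrac12(\tr_gT)\,g_{\al\be}\big),
\qquad M^\mu\nabla_\mu w=0.
\end{equation}

\subsection{The reduced system in first order form.}
Fix a chart and write $H_\be=\Ga_\be-f_\be$, where
\[
\Ga_\be=g^{\mu\nu}\big(\pa_\mu g_{\nu\be}-\tfrac12\pa_\be g_{\mu\nu}\big),
\qquad f_\be=g_{\be\la}\,g^{\mu\nu}\hG^\la_{\mu\nu}.
\]
Let $\simeq$ denote equality up to a universal smooth function of
$(\hG,g,\pa g)$. The coordinate expression of the Ricci tensor is
$R_{\al\be}\simeq-\frac12g^{\mu\nu}\pa_\mu\pa_\nu g_{\al\be}
+\pa_{(\al}\Ga_{\be)}$, so
\[
-2\big(R_{\al\be}-\nabla_{(\al}H_{\be)}\big)\simeq
g^{\mu\nu}\pa_\mu\pa_\nu g_{\al\be}-\pa_\al f_\be-\pa_\be f_\al .
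\]
The last two terms contain $\pa\hG$, which is only in $H^{s-1}$. But
$\pa_tf\simeq0$ because $\pa_t\hG=0$. Suppose that the spatial block $(g^{ij})$
of the inverse metric is invertible, and define smooth matrix-valued functions
$y_j(\hG,g)$ by
\[
g^{ij}(y_j)_{\al\be}=\de^i_\al f_\be+\de^i_\be f_\al .
\]
Then $\pa_\al f_\be+\pa_\be f_\al\simeq g^{ij}\pa_i(y_j)_{\al\be}$. Suppressing
the indices $\al\be$, the first equation in \eqref{reduced} becomes
\begin{equation}\label{wave}
g^{00}\pa_t^2g+2g^{0i}\pa_i\pa_tg+g^{ij}\pa_i(\pa_jg-y_j)=F(\hG,g,\pa g,w),
\end{equation}
with $F$ smooth. We therefore introduce
\begin{equation}\label{shift}
k=\pa_tg,\qquad \psi_j=\pa_jg-y_j(\hG,g),
\end{equation}
and consider the following system for $z=(\hG,g,k,\psi,w)$:
\begin{subequations}\label{first}
\begin{align}
\pa_t\hG=0,\qquad\pa_tg&=k,\label{f1}\\
g^{00}\pa_tk+2g^{0i}\pa_ik+g^{ij}\pa_i\psi_j&=F,\label{f2}\\
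-g^{ij}\pa_t\psi_j+g^{ij}\pa_jk&=g^{ij}(D_gy_j)k,\label{f3}\\
M^\mu\pa_\mu w&=-M^\mu\big(\Ga^{\,\cdot}_{\mu\la}N^\la,0\big).\label{f4}
\end{align}
\end{subequations}
Here $D_g y_j$ is the differential of $y_j$ in its second argument, and on the
right sides $\pa_tg$ and $\pa_jg$ are replaced by $k$ and $\psi_j+y_j$.

Let $\cO$ be the open set of values of $z$ where $g$ is Lorentzian, the numbers
$g^{00}$, $g(N,N)$, $b$, $\nu^2$ are positive, and the matrices $(-g^{ij})$,
$M^0$ are positive definite. These conditions do not depend on the spatial
coordinates. By inspection, \eqref{first} has the form
\[
A^\mu(z)\,\pa_\mu z=S(z),
\]
where $A^\mu$ and $S$ are smooth on $\cO$, the $A^\mu$ are symmetric, and $A^0$
is positive definite. \emph{The functions $A^\mu$ and $S$ are the same in every
chart.}

\begin{lemma}\label{equiv}
Let $V\subset\RR^3$ be open and let $z:[0,T_E]\times V\to\cO$ be $C^1$, with
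$\pa_t\hG=0$ and with $\psi_j=\pa_jg-y_j$ at $t=0$. Then $z$ solves
\eqref{first} if and only if \eqref{shift} and \eqref{reduced} hold.
\end{lemma}

\begin{proof}
Equations \eqref{f1} and \eqref{f3} say that $k=\pa_tg$ and
$\pa_t(\psi_j+y_j-\pa_jg)=0$, which amounts to \eqref{shift}. Given
\eqref{shift}, equation \eqref{f2} is \eqref{wave}, and \eqref{f4} is
$M^\mu\nabla_\mu w=0$.
\end{proof}

\section{Proof of theorem \ref{main}.\label{proof_section}}

\subsection{Initial data.}
At $t=0$ we prescribe
\begin{equation}\label{data}
g=dt^2+g_0,\qquad\pa_tg=2\kappa,\qquad N=r_0(W\pa_t+v),\qquad\scr=\scr_0.
\end{equation}
In each chart of appendix \ref{app_ul}, these values, the symbols $\hG$ and
\eqref{shift} determine an initial value $z_0$ on $B_2$. It is a smooth
function of $(g_0,\pa g_0,\kappa,r_0,\scr_0,v)$, so it is bounded in
$H^s(B_2)$, and hence in $C^1(B_2)$, uniformly over the charts. Let $Z$ be the
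closure of the set of values taken by $z_0$ in all charts. It is compact. The
uniform lower bounds on $h$, $r_0$, $b_0/r_0$, $\nu_0^2$ and $W-\nu_0|v|$
persist on $Z$, so $Z\subset\cO$ by lemma \ref{fluid}(b).

\subsection{Solvability of the reduced system.}

\begin{prop}\label{solve}
For some $T_E>0$, the problem \eqref{reduced}, \eqref{data} has a solution on
$[0,T_E]\times\Si$ with the regularity stated in theorem \ref{main}. In each
chart, $z$ is $C^2$ and takes values in $\cO$.
\end{prop}

\begin{proof}
\emph{Local solutions.} Cover $Z$ by the interiors of finitely many closed
balls contained in $\cO$. By the $C^1$ bound and the Lebesgue number lemma,
there is $\de\in(0,\frac13)$ such that, in every chart and for every
$x_0\in B_1$, $z_0$ maps $B_{3\de}(x_0)$ into one of these balls. Call its
centre $\bar z$. Fix $\chi\in C_c^\infty(B_{3\de})$ with $0\le\chi\le1$ and
$\chi=1$ on $B_{2\de}$. After translating $x_0$ to the origin, apply theorem
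\ref{Kato} to
\[
A^\mu(z)\pa_\mu z=\chi S(z),\qquad z|_{t=0}=\bar z+\chi\,(z_0-\bar z).
\]
We obtain a solution of \eqref{first} on $[0,T_E]\times B_{2\de}(x_0)$ with
initial value $z_0$. Only finitely many $\bar z$ occur, so the time $T_E$, the
bound in $C^0H^s\cap C^1H^{s-1}$, and a compact set $Z'\subset\cO$ containing
the values of $z$ can be chosen independently of the chart and of $x_0$.

Since $s>\frac72$, the functions $z$, $\pa_\mu z$ and $\pa_i\pa_\mu z$ are
continuous. Solving the equation for $\pa_tz$ then shows that $z$ is $C^2$. By
lemma \ref{equiv}, $(g,w)$ solves \eqref{reduced} and \eqref{shift} holds. Thus
$g$, $\pa_\mu g$, $u$, $r$ and $\scr$ are smooth functions of $z$, and so they
are all uniformly bounded in $C^0H^s\cap C^1H^{s-1}$.

\emph{Agreement on overlaps.} Choose $\Lambda>0$ such that
\begin{equation}\label{speed}
\Lambda A^0+\omega_iA^i\ge0\quad\text{on $Z'$, for all unit $\omega\in\RR^3$},
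\end{equation}
and decrease $T_E$ so that $C_0\Lambda T_E<\de$, with $C_0$ as in appendix
\ref{app_ul}. Let a point $x_*\in\Si$ lie in the inner balls $B_\de(x_0)$ and
$B_\de(x_0')$ of two local solutions, possibly from different charts. In the
first chart consider the cone
\begin{equation}\label{cone}
\cC=\{(t,x):0\le t\le T_E,\ |x-x_*|\le\Lambda(T_E-t)\}.
\end{equation}
Euclidean lengths of a curve in two charts differ at most by the factor $C_0$,
so the base of $\cC$ lies in both $B_{2\de}(x_0)$ and $B_{2\de}(x_0')$. Express
the second solution $(g',w')$ in the first chart and form $z'$ by
\eqref{shift}. Since \eqref{reduced} and \eqref{data} are tensorial, lemma
\ref{equiv} shows that $z'$ solves \eqref{first} on $\cC$, with the same
initial value as $z$. Hence
\[
A^\mu(z)\pa_\mu(z-z')=S(z)-S(z')-\big(A^\mu(z)-A^\mu(z')\big)\pa_\mu z'
=O(|z-z'|),
\]
and $z=z'$ on $\cC\supset[0,T_E]\times\{x_*\}$ by lemma \ref{unique}.

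The local solutions, restricted to their inner balls, therefore define one
solution on $[0,T_E]\times\Si$. A fixed finite set of inner balls covers
$\overline{B_1}$, so the local bounds give the stated regularity.
\end{proof}

\subsection{Propagation of the gauge.}

\begin{prop}\label{gauge}
The solution of proposition \ref{solve} satisfies $H=0$.
\end{prop}

\begin{proof}
As $z$ is $C^2$, \eqref{shift} shows that $g$ is $C^3$ and $H$ is $C^2$.
Reversing the trace in \eqref{reduced} gives
\begin{equation}\label{defect}
G_{\al\be}-\K T_{\al\be}
=\nabla_{(\al}H_{\be)}-\tfrac12g_{\al\be}\nabla^\mu H_\mu .
\end{equation}
The left side is divergence free, by the Bianchi identity and lemma
\ref{fluid}(a). Hence
\begin{equation}\label{waveH}
\nabla^\al\nabla_\al H_\be+R_\be{}^{\al}H_\al=0 .
\end{equation}
At $t=0$ we have $\Ga=\hG$ by \eqref{data}, so $H=0$ there. The $0\be$
components of \eqref{defect} at $t=0$ then read
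$(G-\K T)_{0\be}=\frac12\pa_tH_\be$, and the constraints give $\pa_tH=0$.

By \eqref{waveH}, $\zeta=(H,\pa_tH,\pa_jH)$ solves a homogeneous linear system
with continuous coefficients. Component by component, its principal part is
that of the equations for $(g,k,\psi_j)$ in \eqref{first}. This is a diagonal
block of $A^\mu$, so it inherits \eqref{speed}. Lemma \ref{unique} gives
$\zeta=0$ on every cone \eqref{cone}, and these cones cover $\cM$.
\end{proof}

\subsection{Return to the original system.}

\begin{proof}[Proof of theorem \ref{main}]
Take the solution of proposition \ref{solve}. It satisfies \eqref{Euler} by
lemma \ref{fluid}(a), and \eqref{Einstein} by \eqref{defect} and proposition
\ref{gauge}. By \eqref{data}, the unit normal at $t=0$ is $\pa_t$ and the given
data are induced. We have $r>0$ and $\nu^2>0$ because $z\in\cO$. Finally,
\eqref{speed} tested on $\dot q=(0,0,1)$ gives $\Lambda u^0+\omega_iu^i\ge0$,
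so the flow lines of $u$ have coordinate speed at most $\Lambda$. Followed to
the past from $(t,x_*)$, a flow line thus stays in the cone \eqref{cone} until
it reaches $t=0$. The entropy is constant along it, so $\scr\ge0$.
\end{proof}

\section{Further remarks.\label{further}}

Both examples below have $h$ Euclidean, $\kappa=\operatorname{diag}(\al,\be,\be)$
and $v$ parallel to $\pa_1$, with all data depending only on $x^1$. The
constraints \eqref{constraints} then reduce to
\begin{equation}\label{plane}
2\al\be+\be^2=\mu,\qquad -2\,\pa_1\be=J_1 .
\end{equation}

\subsection{The sound speed.}
It is remarked in \cite[section 5]{D} that $\nu\le1$ is not needed. It can
indeed be weakened to \eqref{acoustic}, but it cannot be omitted altogether.

On $\RR^3/(2\pi\mathbb Z)^3$ take $\ccP=e^\scr r^4$, so that $\nu^2=3$, and
$r_0=\scr_0=1$. Let $v=V\cos(\ell x^1)\pa_1$ with $V=1/\sqrt2$ and $\ell$ an
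integer. Then $\nu V=W$ at $x^1=0$. Since $J_1$ has mean zero, the second
equation in \eqref{plane} has a periodic solution with
$\be(0)=\sqrt{\mu(0)}$, and this solution is positive if $\ell$ is large. The
first equation then defines $\al$, with $\al(0)=0$. These smooth data satisfy
every hypothesis of theorem \ref{main} other than \eqref{acoustic}.

In any development we would have, at the points of $\Si$ with $x^1=0$,
\[
\nabla_ip=\nabla_i\scr=0,\qquad\nabla_1u=0,\qquad
\nabla_2u=-W\be\,\pa_2,\qquad\nabla_3u=-W\be\,\pa_3 .
\]
In the frame $(n,\pa_i)$, the vector $\dot q=(-b\nu,\,Vn+W\pa_1,\,0)\in E$
satisfies $Q^0(\dot q,\cdot)=0$ at those points. Therefore
$Q^\mu(\dot q,\nabla_\mu q)=2b\nu W\be\ne0$, contradicting \eqref{Euler}.

\subsection{Continuity in time.}
Suppose that the chart representatives of the data form a precompact set in
their Sobolev spaces on $B_2$, as they do when there are finitely many charts.
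By the continuous dependence in theorem \ref{Kato}, the local solutions at our
finitely many centres $x_0$ then form a precompact set in
$C^0H^s\cap C^1H^{s-1}$. They are thus equicontinuous in time, and theorem
\ref{main} holds with continuity in the norms of the uniformly local spaces.

For general data this stronger continuity fails, in every gauge. Take
$\Si=\RR^3$, $s=4$, $v=0$, $\be=1$, $\al=(\K\varrho_0-1)/2$, and $\scr_0$
constant. Near a state with $b>0$, $0<\nu^2<1$ and pressure $\bar p$, choose
$r_0$ so that
\[
p_0=\bar p+\varepsilon\sum_{\ell\ge1}\ell^{-4}\phi(x^1-\ell)\sin(\ell x^1),
\qquad 0\ne\phi\in C_c^\infty\big((0,1)\big),
\]
with $\varepsilon>0$ small. These data satisfy the hypotheses of theorem
\ref{main}.

Let $Y$ be the closure of $H^4_{ul}$ in $H^3_{ul}$. It is stable under
multiplication by $H^4_{ul}$, and translations act continuously on it. If some
development had the stated regularity in the norm topologies, the covariant
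component $u_1=g_{1\mu}u^\mu$ would have $\pa_tu_1|_{t=0}\in Y$, as a limit of
difference quotients. Since $u_1=0$ at $t=0$, equation \eqref{E2} would give
\[
\pa_1p_0=b_0\big(u^0\pa_tu_1-\tfrac12u^\mu u^\nu\pa_1g_{\mu\nu}\big)\big|_{t=0}
\in Y .
\]
But $\pa_1^4p_0=\varepsilon\phi(x^1-\ell)\sin(\ell x^1)+O(1/\ell)$ for
$\ell\le x^1\le\ell+1$. Translation by $\pi/\ell$ therefore moves $\pa_1p_0$ by
an amount in $H^3_{ul}$ that does not tend to zero, so $\pa_1p_0\notin Y$.

\appendix

\section{Uniformly local Sobolev spaces.\label{app_ul}}

These spaces go back to Kato \cite{Kato}. Fix smooth charts
$\varphi_a:V_a\to B_2$ such that the patches $U_a=\varphi_a^{-1}(B_1)$ cover
$\Si$. For a tensor field $f$, put
\[
\|f\|_{H^s_{ul}}=\sup_a\|f\|_{H^s(U_a)},
\]
where the norms on the right are those of the components of $f$. As in
\cite{D}, the patches are understood to be uniform with respect to a metric
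equivalent to $h=-g_0$. We make this precise as follows.
\begin{itemize}
\item There is $C_0\ge1$ such that
$C_0^{-1}\de_{ij}\le h_{ij}\le C_0\de_{ij}$ in every chart.
\item Replacing the $U_a$ by the $V_a$ gives the same spaces, for the indices
under consideration.
\end{itemize}
Such charts exist if $\Si$ is compact, or if $h$ is equivalent to a reference
metric of bounded geometry, but only these two properties are used. On balls we
use the Sobolev embedding, and the fact that for $\sigma>\frac32$ the space
$H^\sigma$ is an algebra on which smooth functions act continuously and
boundedly, as long as the values stay in a compact subset of their domain.

\section{Symmetric hyperbolic systems.\label{app_hyp}}

The following is the standard local existence theorem; see \cite{Kato},
\cite[chapter 2]{Maj} and, for non-integer $s$, \cite[chapter 5]{Tay}.

\begin{theorem}\label{Kato}
Let $A^\mu$ and $S$ be smooth on an open set $\cO\subset\RR^d$, with $A^\mu$
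symmetric and $A^0$ positive definite. Let $D\subset\cO$ be a closed ball with
centre $\bar z$, and let $\chi\in C_c^\infty(\RR^3)$, $s>\frac52$ and $R>0$.
There are $T_E,C>0$ and a compact set $Z'\subset\cO$ with the following
property. If $z_0:\RR^3\to D$ and $\|z_0-\bar z\|_{H^s}\le R$, then
\[
A^\mu(z)\pa_\mu z=\chi S(z),\qquad z|_{t=0}=z_0,
\]
has a solution $z:[0,T_E]\times\RR^3\to Z'$ such that $z-\bar z$ has norm at
most $C$ in $C^0([0,T_E],H^s)\cap C^1([0,T_E],H^{s-1})$. The solution depends
continuously on $z_0$ in these norms.
\end{theorem}

We also use Friedrichs' uniqueness argument.

\begin{lemma}\label{unique}
Let $A^\mu$ be symmetric $C^1$ matrix functions on the cone \eqref{cone}, with
$A^0>0$ and $\Lambda A^0+\omega_iA^i\ge0$ for all unit $\omega$. If
$\zeta\in C^1(\cC)$ vanishes at $t=0$ and $|A^\mu\pa_\mu\zeta|\le C|\zeta|$,
then $\zeta=0$.
\end{lemma}

\begin{proof}
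For large $\la$ we have
$\pa_\mu(e^{-\la t}\zeta\cdot A^\mu\zeta)\le-e^{-\la t}|\zeta|^2$ on $\cC$. The
integral of the left side is the flux through the lateral boundary. This flux
is non-negative, because the outward conormal there is a positive multiple of
$(\Lambda,\omega)$ with $|\omega|=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK14} U. Brauer and L. Karp, \emph{Local existence of solutions of
self gravitating relativistic perfect fluids}, Comm. Math. Phys. 325 (2014);
arXiv:1112.2405.

\bibitem{BK20} U. Brauer and L. Karp, \emph{The non-isentropic relativistic
Euler system written in a symmetric hyperbolic form}, arXiv:2007.13603.

\bibitem{CB58} Y. Choquet-Bruhat (Four\`es-Bruhat), \emph{Th\'eor\`emes
d'existence en m\'ecanique des fluides relativistes}, Bull. Soc. Math. France
86 (1958), 155--175.

\bibitem{CB09} Y. Choquet-Bruhat, \emph{General Relativity and the Einstein
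Equations}, Oxford University Press, 2009.

\bibitem{Chr} D. Christodoulou, \emph{The Formation of Shocks in 3-Dimensional
Fluids}, European Mathematical Society, 2007.

\bibitem{D} M. M. Disconzi, \emph{Remarks on the Einstein-Euler-Entropy
system}, Rev. Math. Phys. 27 (2015); arXiv:1301.5570.

\bibitem{DP} M. M. Disconzi and V. P. Pingali, \emph{On the
Choquet-Bruhat-York-Friedrich formulation of the Einstein-Euler equations},
arXiv:1304.5739.

\bibitem{FM} A. E. Fischer and J. E. Marsden, \emph{The Einstein evolution
equations as a first-order quasi-linear symmetric hyperbolic system, I}, Comm.
Math. Phys. 28 (1972), 1--38.

\bibitem{Fra} J. Frauendiener, \emph{A note on the relativistic Euler
equations}, Class. Quantum Grav. 20 (2003), L193--L196.

\bibitem{F85} H. Friedrich, \emph{On the hyperbolicity of Einstein's and other
gauge field equations}, Comm. Math. Phys. 100 (1985), 525--543.

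\bibitem{F98} H. Friedrich, \emph{Evolution equations for gravitating ideal
fluid bodies in general relativity}, Phys. Rev. D 57 (1998), 2317--2322.

\bibitem{Kato} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric
hyperbolic systems}, Arch. Rational Mech. Anal. 58 (1975), 181--205.

\bibitem{Lich} A. Lichnerowicz, \emph{Relativistic Hydrodynamics and
Magnetohydrodynamics}, Benjamin, 1967.

\bibitem{Maj} A. Majda, \emph{Compressible Fluid Flow and Systems of
Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{Par} D. Parlongue, \emph{Geometric uniqueness for non-vacuum Einstein
equations and applications}, arXiv:1109.0644.

\bibitem{Re} A. D. Rendall, \emph{The initial value problem for a class of
general relativistic fluid bodies}, J. Math. Phys. 33 (1992), 1047--1053.

\bibitem{Rin} H. Ringstr\"om, \emph{The Cauchy Problem in General Relativity},
European Mathematical Society, 2009.

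\bibitem{Sp} J. Speck, \emph{Well-posedness for the Euler-Nordstr\"om system
with cosmological constant}, arXiv:0802.2090.

\bibitem{Tay} M. E. Taylor, \emph{Pseudodifferential Operators and Nonlinear
PDE}, Birkh\"auser, 1991.

\bibitem{VSP} V. Varma, M. A. Scheel and H. P. Pfeiffer, \emph{Comparison of
binary black hole initial data sets}, arXiv:1808.08228.

\bibitem{Wal} R. A. Walton, \emph{Symmetric hyperbolic Euler equations for
relativistic perfect fluids}, arXiv:astro-ph/0502233.

\end{thebibliography}

\end{document}
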